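\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[top=2cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rk}{Remark}

\title{\textsc{Transience and Spectral Dimension of Matings of Three or More Random Trees}}
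\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study simple random walk on the mated-CRT graphs of Budd and Castro, which are obtained by gluing $d$ correlated Brownian trees along their contours, and on their lattice analogues. For $d=2$, mated-CRT graphs are recurrent planar maps with spectral dimension $2$. We prove that as soon as there are three distinct trees, whatever their correlations, the graph is transient and its lower and upper spectral dimensions lie in $(2,4]$. For independent trees, both tend to $4$ as $d$ goes to infinity.
\end{abstract}

\section{Introduction}\label{sec:Intro}

This paper deals with the random walk on graphs built by \textit{mating} several random trees. A Brownian motion indexed by $\R$ encodes an infinite continuum random tree (CRT), which is a quotient of the line. Given $d$ correlated Brownian motions, one cuts the line into unit intervals, and joins two intervals whenever they touch in one of the $d$ trees. For $d=2$, the result is the \textit{mated-CRT map}. By the theory of Duplantier, Miller \& Sheffield~\cite{DMS}, it is a discretization of Liouville quantum gravity, and it serves as a coarse-grained version of many classical random planar maps~\cite{GHS2}.

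The random walk on these planar maps is well understood. It is recurrent, by the theorem of Gurel-Gurevich \& Nachmias~\cite{GN} which extends that of Benjamini \& Schramm~\cite{BS}; another proof is given in~\cite{GMS}. Gwynne \& Miller~\cite{GM} showed that the probability of being back at the origin after $t$ steps is $t^{-1+o(1)}$. In other words, the \textit{spectral dimension} equals $2$ for every correlation in $(-1,1)$.

\medskip

A long-standing problem, which comes from quantum gravity, is to find natural scale-invariant random geometries that are neither trees nor surfaces. Budd \& Castro~\cite{BC} proposed to mate $d\geq 3$ trees, and gave numerical evidence that this produces new universality classes. Other candidates built from trees appear in~\cite{LM,BL}; see also~\cite{BH} for recent work on self-similar random quotients of the line. A first test for such a candidate is whether the random walk sees more than two dimensions. To our knowledge, it was not known for any $d\geq 3$ whether the mated-CRT graph is recurrent or transient.

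\smallskip

We settle this question for every $d$ and every correlation matrix. Write $p_t$ for the transition probabilities of the walk. Theorem~\ref{thm:Transience} states that when there are at least three distinct trees, there exists $\delta>0$ such that
\[c\,t^{-2}\leq \E\left[p_{2t}(0,0)\right]\leq C\,t^{-1-\delta},\qquad t\in\N.\]
Thus the graph is transient, and a critical exponent separates it from all the planar mated-CRT maps. The same holds when the Brownian motions are replaced by random walks. For instance, the line $\Z$ equipped with $d$ independent uniform non-crossing matchings is recurrent for $d\leq 2$ and transient for $d\geq 3$. In Theorem~\ref{thm:ManyTrees}, we show that the exponent in the lower bound is optimal: for independent trees, $\delta$ can be taken arbitrarily close to $1$ when $d$ is large.

To prove Theorem~\ref{thm:Transience}, we use two of the trees to embed the graph in the plane. The third tree then creates short circuits, at most scales around every point. A function with small energy must take nearly equal values at both ends of a short circuit, which prevents it from being close to a non-constant affine function. The resulting costs multiply over the scales, and give a Poincar\'e inequality that is better than the planar one by a power of the volume. The proof of Theorem~\ref{thm:ManyTrees} uses no embedding and only involves Brownian motion.

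\section{Definitions and results}\label{sec:Definitions}

\noindent\textbf{Notation.} We let $\N:=\{1,2,\ldots\}$. The open disc with centre $z$ and radius $r$ is $B(z,r)$, and $\D:=B(0,1)$. If $D$ is a disc, $\lambda D$ is the concentric disc whose radius is $\lambda$ times as large. The constants $c,C>0$ may change from line to line, and unless otherwise stated they may depend on the model and on the parameters that have been fixed. Events indexed by $n$ hold \textit{with overwhelming probability} if their complements have probability $O(n^{-A})$ for every $A>0$.

\subsection{Matings of trees and random walks}\label{sec:Models}

\noindent\textbf{Mated-CRT graphs.} A \textit{chord} of a continuous function $X:\R\to\R$ is a pair of times $s\leq t$ such that
\[X_s=X_t=\min_{[s,t]}X.\]
The tree coded by $X$ is obtained by identifying the two ends of every chord.

Let $\Sigma$ be a $d\times d$ correlation matrix, and $Z=(Z^1,\ldots,Z^d)$ a centered two-sided Brownian motion with covariance $\Sigma$. We always assume that
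\begin{equation}\label{eqn:Distinct}
\Sigma_{ij}<1,\qquad i\neq j.
\end{equation}
This only says that the trees are distinct, and $\Sigma$ may be singular. The \textit{mated-CRT graph} $G_Z$ is the simple graph with vertex set $\Z$, in which $x\neq y$ are adjacent if some $Z^i$ has a chord with one end in $[x-1,x]$ and the other in $[y-1,y]$. We then write $x\sim y$. Consecutive integers are always adjacent. This is the infinite-volume version of the graph of~\cite{BC}, where $Z$ is an excursion in an orthant.

\bigskip

\noindent\textbf{Lattice matings.} Let $S=(S^1,\ldots,S^d)$ be a two-sided random walk with i.i.d.\ centered steps in $\{-1,0,1\}^d$. We assume that no coordinate is constant, and that the correlation matrix $\Sigma$ of the steps satisfies~\eqref{eqn:Distinct}. The graph $G_S$ has vertex set $\Z$, and $x<y$ are adjacent if $y=x+1$ or if, for some $i$,
\[S^i_{x-1}=S^i_y<S^i_w,\qquad x\leq w<y.\]
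Thus, each upward step is joined to the downward step that cancels it, and degrees are at most $d+2$. When the coordinates are independent simple random walks, $G_S$ is the line together with $d$ independent copies of the infinite non-crossing matching of~\cite{CKST}.

\bigskip

\noindent\textbf{Energy and spectral dimension.} In what follows, $G$ stands for $G_Z$ or $G_S$. Its law is invariant under the translations of $\Z$. For $f:\Z\to\R$, $r\in(0,\infty]$ and $n\in\N$, we let
\[\En_r(f):=\sum_{\substack{-r\leq x<y\leq r\\ x\sim y}}(f(x)-f(y))^2\quad\text{and}\quad \Var_n(f):=\min_{m\in\R}\frac1n\sum_{x=1}^n(f(x)-m)^2.\]
Let $p_t(x,y)$ be the transition probabilities of simple random walk on $G$. The (annealed) \textit{lower and upper spectral dimensions} $\underline{d}_s$ and $\overline{d}_s$ are the lower and upper limits of
\[\frac{-2\log\E[p_{2t}(0,0)]}{\log t}\quad\text{as }t\to\infty.\]

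\subsection{The planar embedding}\label{sec:Embedding}

Assume that $d\geq 3$. By~\eqref{eqn:Distinct}, $\Sigma_{12}$ and $\Sigma_{13}$ are not both equal to $-1$. Up to relabelling, we can therefore write $\Sigma_{12}=-\cos(\pi\gamma^2/4)$ with $\gamma\in(0,2)$.

\bigskip

\noindent\textbf{Fields and curve.} Let $h$ be the field of a $\gamma$-quantum cone in the circle average embedding, and $\mu_h$ its area measure~\cite{DMS}. On $\D$, the field $h$ has the law of $h^\circ-\gamma\log|\cdot|$, where $h^\circ$ is a whole-plane Gaussian free field with mean zero on the unit circle. Let $\hh$ be an independent whole-plane Gaussian free field modulo $2\pi\chi$, where $\chi:=2/\gamma-\gamma/2$. Its flow lines generate a space-filling $\mathrm{SLE}_{16/\gamma^2}$ curve $\eta$ from $\infty$ to $\infty$~\cite{MS}. The law of the unparametrized curve is invariant under translations, dilations and rotations. We parametrize $\eta$ so that $\eta(0)=0$ and Lebesgue measure on $\R$ is mapped to $\mu_h$. The images of two intervals with disjoint interiors overlap in a set with zero area and zero $\mu_h$-mass.

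Let $(L,R)$ be the process that records the variations of the left and right quantum boundary lengths of $\eta((-\infty,t])$. By~\cite[Theorem 1.9]{DMS}, after a deterministic normalization it has the law of $(Z^1,Z^2)$. We may thus assume that
\begin{equation}\label{eqn:Third}
(Z^1,Z^2)=(L,R)\quad\text{and}\quad X:=Z^3=\alpha_1L+\alpha_2R+\alpha_3W,
\end{equation}
where the $\alpha_i$ are constants and $W$ is a Brownian motion independent of $(h,\hh)$.

\bigskip

\noindent\textbf{Known properties.} We will use the following five facts.

\begin{enumerate}
\item[(F1)] \textit{Topology} \cite[Section 8.2]{DMS}. Almost surely, $\eta(s)=\eta(t)$ iff $s$ and $t$ are joined by a finite chain of chords of $L$ and $R$.

\item[(F2)] \textit{Locality.} Call \textit{excursion} in a disc $D$ the restriction of $\eta$ to a connected component of $\eta^{-1}(D)$. The restrictions of $h$ and $\hh$ to $2D$ a.s.\ determine the excursions in $D$, their parametrizations up to time shifts, and the increments of $(L,R)$ along each of them. This construction is covariant under translations, dilations and rotations. Adding a constant $u$ to $h$ multiplies time by $e^{\gamma u}$ and $(L,R)$ by $e^{\gamma u/2}$.

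For the unparametrized excursions, this is~\cite[Lemma 2.4]{GMS}. The rest comes from the definitions. Time is quantum area. Between the visits of two rational points, the increment of $L$ (or $R$) is the difference between the quantum lengths of the flow lines issued from these points, stopped when they merge, and these flow lines lie in the corresponding segment of $\eta$.

\item[(F3)] \textit{Mass of discs.} There exists $b_0\in(0,1)$ such that with probability at least $1-Cr_0^c$,
\[r^{1/b_0}\leq\mu_h(B(z,r))\leq r^{b_0},\qquad |z|\leq 1/2,\ r\leq r_0.\]
This follows from the standard moment estimates for $\mu_h$ (see \cite[Appendix A]{GHS1}) and a union bound over dyadic discs.

\item[(F4)] \textit{Segments contain discs} \cite[Proposition 3.4 and Remark 3.9]{GHM}. Let $\zeta\in(0,1)$. With probability $1-O(r_0^A)$ for every $A$, the following holds for all $r\leq r_0$: every segment $\eta([s,t])\subset\D$ with diameter at least $r$ contains a disc of radius $r^{1+\zeta}$.

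\item[(F5)] \textit{Covering time} \cite[Proposition 6.2]{HS}. If $\tilde\eta$ is the curve parametrized by Lebesgue measure with $\tilde\eta(0)=0$, then $\P(\D\not\subset\tilde\eta([-T,T]))\leq CT^{-c}$.
\end{enumerate}

\subsection{Statement of the results}\label{sec:Statement}

For $d\leq 2$, the graph $G$ is a local limit of finite planar graphs and the degree of the origin has an exponential tail (Lemma~\ref{lem:Edges}). It is therefore recurrent by~\cite{GN}. Our main result covers all the other cases.

\begin{Th}\label{thm:Transience}
Let $d\geq 3$, let $\Sigma$ satisfy~\eqref{eqn:Distinct}, and let $G$ be $G_Z$ or $G_S$. There exist $\delta,c,C>0$ such that
\begin{equation}\label{eqn:Main}
c\,t^{-2}\leq\E\left[p_{2t}(0,0)\right]\leq C\,t^{-1-\delta},\qquad t\in\N.
\end{equation}
In particular, $2<\underline{d}_s\leq\overline{d}_s\leq 4$ and $G$ is almost surely transient.
\end{Th}

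\begin{Th}\label{thm:ManyTrees}
For every $\delta<1$, there exists $d_0$ such that~\eqref{eqn:Main} holds with this $\delta$ whenever $d\geq d_0$ and $\Sigma$ is the identity matrix. In particular, for independent trees, $\underline{d}_s$ and $\overline{d}_s$ tend to $4$ as $d\to\infty$.
\end{Th}

\begin{Rk}
The upper bounds also hold in the quenched sense. Since $p_{2t}(0,0)$ is non-increasing in $t$, Markov's inequality and the Borel--Cantelli lemma along powers of $2$ give $p_{2t}(0,0)\leq t^{-1-\delta+o(1)}$ almost surely.
\end{Rk}

\section{Return probabilities}\label{sec:Return}

In this section, $d$ is arbitrary. We prove the lower bound in~\eqref{eqn:Main}, and reduce the upper bound to a Poincar\'e inequality on $G_Z$.

\subsection{Long edges and the lower bound}

\begin{Lem}\label{lem:Edges}
The degree of $0$ has an exponential tail, and $\P(0\sim y)\leq C|y|^{-3/2}$ for $y\neq 0$.
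\end{Lem}

\begin{proof}
In $G_S$, degrees are bounded. Moreover, the probability that $S^i$ first hits $-1$ at time $m$ is $\P(S^i_m=-1)/m\leq Cm^{-3/2}$, which gives the second claim.

In $G_Z$, it is enough to consider one coordinate $B$ and the neighbours $y\geq 1$ of $0$ that it produces. The interval $[y-1,y]$ then contains a time $t$ with $B_t=\min_{[0,t]}B\geq\min_{[-1,0]}B$. Let $T_0=0$, and let $T_{k+1}$ be the first time after $T_k+1$ at which $B$ equals its running minimum. Then $t\in[T_k,T_k+1]$ for some $k$ such that $B_{T_k}\geq\min_{[-1,0]}B$. By the strong Markov property, $-B_{T_k}$ dominates a sum of $k$ independent half-normal variables, whence the exponential tail.

Next, let $y=m+1\geq 2$. If $B$ joins $0$ to $y$, then $B_0-\min_{[0,m]}B$ and $B_m-\min_{[0,m]}B$ are bounded by two half-normal variables that are independent of $B|_{[0,m]}$. By the reflection principle, the density of this pair at $(u,v)$ is at most $(u+v)m^{-3/2}$. The second claim follows.
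\end{proof}

\begin{Prop}\label{prp:Lower}
For every $t\in\N$, we have $\E[p_{2t}(0,0)]\geq c\,t^{-2}$.
\end{Prop}

\begin{proof}
Let $Y$ be the walk started from $0$, and $\widetilde\P$ the measure $\P$ biased by $\deg(0)$. By reversibility and translation invariance, the increments of $Y$ are identically distributed under $\widetilde\P$. Lemma~\ref{lem:Edges} gives
\[\widetilde\P(|Y_t|\geq n)\leq t\,\widetilde\E\left[1\wedge\frac{|Y_1|}{n}\right]\leq Ctn^{-1/2},\]
which is at most $1/2$ for a suitable $n$ of order $t^2$. We have $\sum_yp_t(0,y)^2/\deg(y)=p_{2t}(0,0)/\deg(0)$. Applying the Cauchy--Schwarz inequality twice, we get
\[\frac12\leq\E\Bigg[\deg(0)\sum_{|y|<n}p_t(0,y)\Bigg]\leq\E[p_{2t}(0,0)]^{1/2}\,\E\Bigg[\deg(0)\sum_{|y|<n}\deg(y)\Bigg]^{1/2}.\]
The last expectation is at most $Cn$, which ends the proof.
\end{proof}

\subsection{Comparison of the two models}

The next lemma adapts the strong coupling method of~\cite{GHS2,GM}. The superscripts indicate the graph in which the energy is computed.

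\begin{Lem}\label{lem:Coupling}
Let $S$ and $Z$ have the same correlation matrix, and let $\zeta>0$. For every $N$, they can be coupled so that with overwhelming probability,
\[\En^Z_N(f)\leq N^\zeta\,\En^S_N(f),\qquad f:\Z\to\R.\]
\end{Lem}

\begin{proof}
Let $\Delta:=N^{\zeta/10}$, and let $\sigma_i^2$ be the variance of a step of $S^i$. We apply the strong approximation theorem of~\cite{Zai} in the linear span of the steps. It gives a coupling such that with overwhelming probability, $|S^i_x-\sigma_iZ^i_t|\leq\Delta$ for all $i$, $|x|\leq N$ and $|t-x|\leq 1$.

Say that two integers $u,w$ are \textit{$i$-close} if $S^i_u$ and $S^i_w$ both exceed the minimum of $S^i$ between $u$ and $w$ by at most $2\Delta$. From any time $w>u$ that is $i$-close to $u$, the walk goes below $S^i_u-2\Delta$ within $\Delta^2$ steps with conditional probability at least $c$, and no later time is then $i$-close to $u$. The same holds in reversed time. Hence, with overwhelming probability, every $u\in[-N,N]$ is $i$-close to at most $\Delta^3$ integers.

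We work on these two events. Let $x<y$ in $[-N,N]$ be joined in $G_Z$ by a chord of $Z^i$. Then $x$ and $y$ are $i$-close, and every element of
\[P:=\Big\{w\in[x,y]\cap\Z : S^i_w=\min_{[x,w]}S^i\ \text{ or }\ S^i_w=\min_{[w,y]}S^i\Big\}\]
is $i$-close to both of them. If $w<w'$ are consecutive in $P$ and $w'>w+1$, then $S^i_w=S^i_{w'}$ and $S^i$ is larger in between, so that $w\sim w+1\sim w'$ in $G_S$. We obtain a path of $G_S$ from $x$ to $y$ inside $[x,y]$. It has at most $2\Delta^3$ edges, each with an endpoint in $P$. A given edge of $G_S$ belongs to at most $2d\Delta^6$ of these paths. By the Cauchy--Schwarz inequality, $\En^Z_N(f)\leq4d\Delta^9\En^S_N(f)$.
\end{proof}

\subsection{The heat kernel}

Consider the walk that jumps at rate $1$ in continuous time. Let $q_t(x,y)$ be its transition probability divided by $\deg(y)$, which is symmetric and at most $1$, and set
\[u(t):=\E[\deg(0)q_t(0,0)].\]
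By the spectral theorem, $t\mapsto q_t(0,0)$ and $u$ are convex and non-increasing. A Poisson variable with mean $t\in\N$ is even and at most $2t$ with probability at least $c$, and $p_{2k}(0,0)$ is non-increasing in $k$. Therefore,
\begin{equation}\label{eqn:DiscreteTime}
\E[p_{2t}(0,0)]\leq Cu(t),\qquad t\in\N.
\end{equation}
The following argument is a variant of the spectral embedding method of Lyons \& Oveis Gharan~\cite{LO}.

\begin{Lem}\label{lem:Heat}
Let $n\in\N$, $r\geq n$ and $\lambda>0$. Let $\Omega$ be the event that $\Var_n(f)\leq\lambda\En_r(f)$ for every $f$. Then for every $\zeta>0$, there exists $C$ (not depending on $n,r,\lambda$) such that for all $t\geq 1$ and $z>0$,
\[u(2t)\leq t^\zeta\left(\frac1n+\frac{3\lambda r}{t}\,u(t)+z\,\P(\Omega^c)+\P(q_{2t}(0,0)>z)\right)+Ct^{-2}.\]
\end{Lem}

\begin{proof}
Let $\Phi(x):=q_t(x,\cdot)\in\ell^2(\Z,\deg)$, so that $\langle\Phi(x),\Phi(y)\rangle=q_{2t}(x,y)$. The mean of $\Phi$ over $\{1,\ldots,n\}$ has squared norm at most $1/n$. On $\Omega$, we apply the Poincar\'e inequality to each coordinate of $\Phi$ and get
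\[\frac1n\sum_{x=1}^nq_{2t}(x,x)\leq\frac1n+\frac\lambda2\sum_{|x|\leq r}\sum_{y\sim x}\|\Phi(x)-\Phi(y)\|^2.\]
By translation invariance and the convexity of $u$,
\[\frac12\E\sum_{y\sim0}\|\Phi(0)-\Phi(y)\|^2=\E\sum_{y\sim0}\big(q_{2t}(0,0)-q_{2t}(y,0)\big)=-u'(2t)\leq\frac{u(t)}t.\]
Moreover, $\E[q_{2t}(x,x)\mathbf 1_{\Omega^c}]\leq z\P(\Omega^c)+\P(q_{2t}(0,0)>z)$ for every $x$. Thus, $\E[q_{2t}(0,0)]$ is bounded by the bracket in the statement. Finally, $u(2t)\leq t^\zeta\E[q_{2t}(0,0)]+\P(\deg(0)>t^\zeta)$, and we conclude by Lemma~\ref{lem:Edges}.
\end{proof}

\section{The third tree in the plane}\label{sec:ThirdTree}

We now assume that $d\geq 3$ and work in the setting of Section~\ref{sec:Embedding}. Our aim is to show that the chords of $X$ create short circuits in two independent directions, at most scales around every point.

\subsection{Geometry of the segments}

We let $b:=b_0/4$, where $b_0$ is the constant of (F3).

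\begin{Lem}\label{lem:Segments}
There exists $c>0$ depending only on $\gamma$ such that for every $\zeta\in(0,1)$, the following hold with probability at least $1-C_\zeta\rho^c$.
\begin{enumerate}
\item[(i)] For every compact interval $I$ of length $\ell\leq\rho$ such that $\eta(I)$ meets $B(0,1/4)$,
\[\ell^{1/b}\leq\diam\eta(I)\leq\ell^b\quad\text{and}\quad\area\eta(I)\geq(\diam\eta(I))^{2+\zeta}.\]
\item[(ii)] We have $\eta^{-1}(B(0,\rho))\subset(-1/2,1/2)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $\rho$ is small. We use (F3), and (F4) with $\zeta/2$, for $r_0=\rho^b$. Let $r:=\ell^{b_0/3}$. If $\diam\eta(I)>2r$, then $\eta(I)$ contains a segment of diameter at least $r$ inside $B(0,1/2)$, and hence a disc of radius $r^2$. This gives $\ell\geq r^{2/b_0}=\ell^{2/3}$, which is absurd. So $\diam\eta(I)\leq2r\leq\ell^b$. Then (F3) gives $\ell\leq(2\diam\eta(I))^{b_0}$ and (F4) gives the bound on the area. This proves (i).

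Let $s<0<t$ be such that $\eta([s,0])$ and $\eta([0,t])$ have area $\rho$. By (F5) and scaling, $B(0,\rho)\subset\eta([s,t])$ with probability at least $1-C\rho^c$. We apply (i) with $\ell:=\rho^{b/4}$ in place of $\rho$. The sets $\eta([-\ell,0])$ and $\eta([0,\ell])$ have area at least $\ell^{3/b}>\rho$, so that $[s,t]\subset(-1/2,1/2)$. No time outside $[s,t]$ is mapped into $B(0,\rho)$, since otherwise a nontrivial interval disjoint from $[s,t]$ would be mapped into $\eta([s,t])$.
\end{proof}

\subsection{Decoupling}\label{sec:Decoupling}

\noindent\textbf{Local pictures.} Let $D$ be a disc. Its \textit{local picture} $\Xi(D)$ is the unordered family of the excursions of $\eta$ in $D$, each equipped with the increments of $X$ along it. We map $D$ onto $\D$ by a translation and a dilation. We consider the excursions up to increasing time changes, and $X$ up to a positive factor.

Conditionally on $(h,\hh)$, the increments of $W$ along distinct excursions are independent Brownian motions. Hence, the local pictures of disjoint discs are conditionally independent. By (F2), \eqref{eqn:Third} and the Brownian scaling of $W$, the conditional law of $\Xi(D)$ is a fixed function of the rescaled restrictions of $h$ and $\hh$ to $2D$, which does not change when a constant is added to $h$.

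We denote by $\P^\circ$ the law obtained by using $h^\circ$ instead of $h$. Modulo additive constants, $h^\circ$ is invariant under translations, dilations and rotations. Thus, under $\P^\circ$, the law of $\Xi(D)$ does not depend on $D$ and is rotation invariant. If $4D\subset\D\setminus\{0\}$, the laws of $\Xi(D)$ under $\P$ and $\P^\circ$ are equivalent, by the Cameron--Martin theorem.

\medskip

Near-independence of the free field across concentric annuli is a classical tool, see for instance~\cite{MQ}. We need a version for disjoint discs, which we derive from the following case of a theorem of Chen, Dafnis \& Paouris~\cite[Theorem 1]{CDP}. Let $Y_1,\ldots,Y_m$ be jointly Gaussian centered vectors, whose joint covariance matrix is at most twice its block-diagonal part. Then for all nonnegative measurable functions $g_k$,
\begin{equation}\label{eqn:CDP}
\E\prod_{k=1}^mg_k(Y_k)\leq\prod_{k=1}^m\E\left[g_k(Y_k)^2\right]^{1/2}.
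\end{equation}

\begin{Lem}\label{lem:Decoupling}
There exists $C_0$ depending only on $\gamma$ with the following property. Let $\mathcal A$ be a measurable set of local pictures and $p:=\P^\circ(\Xi(D)\in\mathcal A)$. If $4D_1,\ldots,4D_m$ are disjoint discs contained in $\D\setminus\{0\}$, then
\[\P\big(\Xi(D_k)\in\mathcal A\text{ for every }k\big)\leq\big(C_0\,p^{1/4}\big)^m.\]
\end{Lem}

\begin{proof}
The probability equals $\E\prod_k\Psi_k$, where $\Psi_k\in[0,1]$ is the conditional probability of $\{\Xi(D_k)\in\mathcal A\}$, seen as a function of the two fields on $2D_k$.

We first remove the logarithmic singularity. On $2D_k$, the function $-\gamma\log|\cdot|$ agrees up to a constant with a smooth function supported in $3D_k$, whose Dirichlet energy is at most $C$. By the Cameron--Martin theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:Dec1}
\E\prod_k\Psi_k\leq C^m\Big(\E^\circ\prod_k\Psi_k\Big)^{1/2}.
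\end{equation}

We then deal with the additive constant of $\hh$. Let $\psi_k$ be rescaled copies of one smooth function, equal to $1$ on $2D_k$ and supported in $3D_k$. They are orthogonal for the Dirichlet inner product. So $\hh=\hh'+\sum_k\xi_k\psi_k$, where the $\xi_k$ are i.i.d.\ Gaussian variables with a universal variance, independent of $\hh'$. The law of $\xi_k$ modulo $2\pi\chi$ has a bounded density. Integrating over these variables, we get
\begin{equation}\label{eqn:Dec2}
\E^\circ\prod_k\Psi_k\leq C^m\,\E^\circ\prod_k\overline\Psi_k,
\end{equation}
where $\overline\Psi_k$ is the average of $\Psi_k$ over the addition to $\hh$ of a uniform constant in $[0,2\pi\chi)$. We have $\E^\circ\overline\Psi_k=p$, and $\overline\Psi_k$ only depends on the two fields through mean-zero test functions supported in $2D_k$.

Finally, let $\varphi_k$ be such a test function for each $k$. The standard deviation $\sigma_k$ of $(h^\circ,\varphi_k)$ is the norm of $\varphi_k$ as a linear form, for the Dirichlet norm $\|\cdot\|_\nabla$. Let $g$ be smooth with $\|g\|_\nabla\leq1$, and let $g_k$ be the extension of $g|_{2D_k}$ to the plane by inversion in the boundary circle. This extension doubles the energy, so that $\sum_k\|g_k\|_\nabla^2\leq2$ and
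\[\sum_k(\varphi_k,g)=\sum_k(\varphi_k,g_k)\leq\sum_k\sigma_k\|g_k\|_\nabla\leq\Big(2\sum_k\sigma_k^2\Big)^{1/2}.\]
Hence, the variance of $\sum_k(h^\circ,\varphi_k)$ is at most $2\sum_k\sigma_k^2$. The same holds for the independent field $\hh$. We can thus apply~\eqref{eqn:CDP} to finitely many test functions in each disc, and by martingale convergence $\E^\circ\prod_k\overline\Psi_k\leq p^{m/2}$. Together with~\eqref{eqn:Dec1} and~\eqref{eqn:Dec2}, this proves the lemma.
\end{proof}

\subsection{Bands and good squares}\label{sec:Bands}

Let $w\in\R$ and $y_1<y_2<X_w$. For $y\in[y_1,y_2]$, let $s(y)$ be the last time before $w$ and $t(y)$ the first time after $w$ at which $X$ equals $y$. Then $(s(y),t(y))$ is a chord of $X$. Its law $\nu$, when $y$ is uniform in $[y_1,y_2]$, is called a \textit{band}. The band is \textit{in} the disc $D$ if $\eta([s(y_1),t(y_1)])\subset D$. We denote by $\nu^-$ and $\nu^+$ the laws of $\eta(s)$ and $\eta(t)$ under $\nu$, and set
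\[v(\nu):=\int(\eta(t)-\eta(s))\,\nu(\mathrm ds\,\mathrm dt)\in\R^2.\]

\begin{Def}\label{def:Good}
Let $M\geq1$. A disc of radius $r$ is \textit{$M$-good} if there are two bands $\nu_1,\nu_2$ in it such that $|\det(v(\nu_1),v(\nu_2))|\geq r^2/M$ and
\[\nu_i^\pm(B(z,\lambda r))\leq M\lambda^{1/M},\qquad z\in\R^2,\ \lambda>0,\ i\in\{1,2\}.\]
\end{Def}

This property is increasing in $M$ and only depends on the local picture. It is universally measurable, as a projection over finitely many real parameters.

\begin{Lem}\label{lem:GoodDisc}
We have $\P^\circ(D\text{ is }M\text{-good})\to1$ as $M\to\infty$.
\end{Lem}

\begin{proof}
Fix $D$ with $4D\subset B(0,1/4)\setminus\{0\}$. By equivalence of the laws, it suffices to prove that $\P$-a.s., $D$ is $M$-good for some $M$.

\smallskip

\textit{Step 1: every band in $D$ satisfies the second condition for some $M$.} Almost surely, (F3) and Lemma~\ref{lem:Segments}(i) with $\zeta=b_0/6$ hold at all small enough scales. Let $z\in2D$ and let $\rho$ be small. An excursion in $B(z,2\rho)$ that meets $B(z,\rho)$ has duration at most $(2\rho)^{b_0}$ and diameter at least $\rho$, so its area is at least $\rho^{2+\zeta}$. Hence, there are at most $4\pi\rho^{-\zeta}$ such excursions. Since $X$ is locally $1/3$-H\"older, we get $\nu^\pm(B(z,\rho))=O(\rho^{b_0/3-\zeta})=O(\rho^{b_0/6})$, uniformly in $z$.

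\smallskip

\textit{Step 2: in every disc, there is a band with $v(\nu)\neq0$.} Let $q$ be rational, $y>0$, and let $T$ be the first time after $q$ at which $X$ equals $X_q-y$. We claim that a.s., $L$ takes values smaller than $L_T$ immediately after and immediately before $T$. The first part is the strong Markov property. For the second, write $L=\varrho X+\sqrt{1-\varrho^2}B$, where $B$ is a Brownian motion independent of $X$ and $\varrho<1$ by~\eqref{eqn:Distinct}. The case $\varrho=-1$ is clear. Otherwise, by Williams' time reversal, $X_{T-r}-X_T$ is a three-dimensional Bessel process for small $r$, and $B_{T-r}-B_T$ is an independent Brownian motion. The claim follows from scaling and Blumenthal's zero--one law.

The same holds for $R$, so $T$ is the end of no nontrivial chord of $L$ or $R$. By (F1), $\eta$ visits $\eta(T)$ only at time $T$. By Fubini's theorem, this holds a.s.\ for every rational $q$ and almost every $y$. Taking $q$ close to $w$, we find that for every band, $\eta(t(y))\neq\eta(s(y))$ for almost every $y$. By Lebesgue's differentiation theorem, some subinterval of $[y_1,y_2]$ defines a band with $v(\nu)\neq0$. Finally, every disc contains a band, since the strict local maxima of $X$ are dense.

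\smallskip

\textit{Step 3: the directions span the plane.} Let $V(D)$ be the linear span of the vectors $v(\nu)$ over the bands in $D$. Split the set of lines through $0$ into $k$ congruent arcs, where $C_0k^{-1/4}<1$, and let $\mathsf A$ be one of them. By rotation invariance, $\P^\circ(V(D)\in\mathsf A)\leq1/k$. If $V(D)$ is a line, then by Step 2 we have $V(D')=V(D)$ for every disc $D'\subset D$. We apply Lemma~\ref{lem:Decoupling} to $m$ small discs in $D$ and get
\[\P(V(D)\in\mathsf A)\leq\big(C_0k^{-1/4}\big)^m,\qquad m\in\N.\]
This probability is therefore zero, and $V(D)=\R^2$ almost surely. With Step 1, this ends the proof.
\end{proof}

\noindent\textbf{Dyadic squares.} For a square $Q$, we let $\Dy_k(Q)$ be its partition into $4^k$ congruent squares. The elements of $\Dy_1(Q)$ are the \textit{children} of $Q$. We let $D(Q)$ be the disc such that $4D(Q)$ is inscribed in $Q$. By Lemma~\ref{lem:GoodDisc}, we can fix $M$ once and for all so that
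\[C_0\,\P^\circ(D\text{ is not }M\text{-good})^{1/4}\leq2^{-12}.\]
A square $Q$ is \textit{good} if $D(Q')$ is $M$-good for at least one child $Q'$ of $Q$.

\begin{Prop}\label{prp:GoodSquares}
Let $Q_0\subset\D$ be a square centered at $0$, and $K\in\N$. With probability at least $1-2^{-K}$, every point of $Q_0$ lies in a good square of $\Dy_k(Q_0)$ for at least $K/2$ values of $k\in\{K,\ldots,2K-1\}$.
\end{Prop}

\begin{proof}
Fix nested squares $Q_K\supset\cdots\supset Q_{2K}$ with $Q_k\in\Dy_k(Q_0)$. For $k<2K$, let $Q'_k$ be a child of $Q_k$ other than $Q_{k+1}$. The discs $4D(Q'_k)$ are disjoint and avoid the origin. If $Q_k$ is not good, then $D(Q'_k)$ is not $M$-good. By Lemma~\ref{lem:Decoupling}, the probability that this happens for a given set of at least $K/2$ indices is at most $2^{-6K}$. There are $16^K$ choices for the squares and at most $2^K$ for the indices.
\end{proof}

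\section{Transience}\label{sec:Transience}

In this section, we turn Proposition~\ref{prp:GoodSquares} into a Poincar\'e inequality and prove Theorem~\ref{thm:Transience}.

\subsection{Short circuits and mean gradients}\label{sec:Analysis}

The results of this part are deterministic. We write $|Q|$ for the area of a square $Q$, and $F_Q$ for the mean of a function $F$ over $Q$. When $Q$ is given, $\|\cdot\|$ is the norm of $L^2(Q)$ and $\Pi_j$ is the orthogonal projection that averages over each square of $\Dy_j(Q)$.

\begin{Lem}\label{lem:Trace}
Let $Q$ be a square of side $r$, and $\alpha\in(0,1]$. Let $\mu$ be a probability measure on $Q$ such that $\mu(B(z,\lambda r))\leq A\lambda^\alpha$ for all $z$ and $\lambda$. There exists a vector field $\Theta\in L^2(Q)$ such that for every Lipschitz function $F$,
\[\int F\,\mathrm d\mu-F_Q=\int_Q\nabla F\cdot\Theta.\]
Moreover, $\|\Theta\|^2\leq C_\alpha A$ and $\|\Theta-\Pi_j\Theta\|^2\leq C_\alpha A2^{-\alpha j}$ for every $j\geq0$.
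\end{Lem}

\begin{proof}
Let $P\in\Dy_k(Q)$ and let $P'$ be a child of $P$. In suitable coordinates, $P=[0,\rho]^2$ and $P'=P/2$. By differentiating $F_{tP}$ in $t\in[1/2,1]$, we get
\[F_{P'}-F_P=\int_P\nabla F\cdot\theta_{P'},\qquad\theta_{P'}(w):=-\frac w{\rho^2}\int_{\max(1/2,|w|_\infty/\rho)}^1t^{-3}\,\mathrm dt.\]
On $P$, the field $\theta_{P'}$ is bounded by $C/\rho$ and is $C/\rho^2$-Lipschitz. We extend it by zero. Then $\|\theta_{P'}\|\leq C$, and $\|\theta_{P'}-\Pi_j\theta_{P'}\|\leq C2^{k-j}$ for $j\geq k$. Set
\[\Theta_k:=\sum_{P'\in\Dy_{k+1}(Q)}\mu(P')\theta_{P'}.\]
Since $\sum_{P\in\Dy_k(Q)}\mu(P)^2\leq A2^{-\alpha k}$, we have
\[\|\Theta_k\|\leq CA^{1/2}2^{-\alpha k/2}\quad\text{and}\quad\|\Theta_k-\Pi_j\Theta_k\|\leq CA^{1/2}2^{-\alpha k/2}\left(1\wedge2^{k-j}\right).\]
The field $\Theta:=\sum_k\Theta_k$ satisfies the required bounds, and the identity is a telescopic sum.
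\end{proof}

For a Lipschitz function $F$ and a good square $Q$, we choose two bands $\nu_1,\nu_2$ that make $Q$ good and define the \textit{defect}
\[\partial_Q(F):=\sum_{i=1}^2\left(\int F\,\mathrm d\nu_i^+-\int F\,\mathrm d\nu_i^-\right)^2.\]
The next proposition says that a function with small defects has a mean gradient that is exponentially small in the number of good scales. The principle that a fixed loss at many scales changes an exponent is familiar from the work of Aizenman \& Burchard~\cite{AB} on random curves.

\begin{Prop}\label{prp:Gradient}
There exist $\lambda,C>0$ depending only on $M$ such that the following holds. Let $Q_*$ be a square, $\mathcal G$ a finite family of good dyadic subsquares of $Q_*$, and $N(z)$ the number of squares of $\mathcal G$ that contain $z$. For every Lipschitz function $F$,
\[|Q_*|\,|(\nabla F)_{Q_*}|^2\leq\int_{Q_*}e^{-\lambda N(z)}|\nabla F(z)|^2\,\mathrm dz+C\sum_{Q\in\mathcal G}\partial_Q(F).\]
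\end{Prop}

\begin{proof}
Let $\alpha:=1/M$. For a dyadic square $Q$, set
\[g(Q):=|Q|\,|(\nabla F)_Q|^2\quad\text{and}\quad\Delta(Q):=\sum_{Q'\in\Dy_1(Q)}|Q'|\,|(\nabla F)_{Q'}-(\nabla F)_Q|^2,\]
so that the sum of $g$ over the children of $Q$ equals $g(Q)+\Delta(Q)$.

We first consider one square $Q\in\mathcal G$, with side $r$. Lemma~\ref{lem:Trace} applies to $\nu_i^\pm$ with $A=16M$. By subtraction, we get a field $\Theta$ that represents $\nu_i^+-\nu_i^-$. Testing against linear functions gives $\int_Q\Theta=v(\nu_i)$. Therefore,
\[v(\nu_i)\cdot(\nabla F)_Q=\int F\,\mathrm d(\nu_i^+-\nu_i^-)-\sum_{j\geq0}\big\langle(\Pi_{j+1}-\Pi_j)\nabla F,\ \Theta-\Pi_j\Theta\big\rangle.\]
The vectors $v(\nu_i)$ have norm at most $r$, and their determinant is at least $r^2/(256M)$ in absolute value. Hence $g(Q)\leq C\sum_i(v(\nu_i)\cdot(\nabla F)_Q)^2$. By the Cauchy--Schwarz inequality, there exists $C_1=C_1(M)$ such that
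\begin{equation}\label{eqn:OneSquare}
g(Q)\leq C_1\partial_Q(F)+C_1\sum_{j\geq0}2^{-\alpha j/2}\sum_{P\in\Dy_j(Q)}\Delta(P).
\end{equation}

We now sum these inequalities with weights. Choose $\lambda\in(0,1)$ such that
\[\lambda C_1\sum_{j\geq0}2^{-\alpha j/2}e^{\lambda(j+1)}\leq1.\]
Let $w(Q):=e^{-\lambda m}$, where $m$ is the number of squares of $\mathcal G$ that strictly contain $Q$. Let $w^+(Q)$ be the common value of $w$ on the children of $Q$. Thus, $w(Q)-w^+(Q)$ is at most $\lambda w(Q)$ if $Q\in\mathcal G$, and vanishes otherwise. Set
\[T_k:=\sum_{Q\in\Dy_k(Q_*)}w(Q)g(Q),\quad\text{so that}\quad T_{k+1}=\sum_{Q\in\Dy_k(Q_*)}w^+(Q)\big(g(Q)+\Delta(Q)\big).\]
We have $T_0=g(Q_*)$, and $T_k$ converges to $T_\infty:=\int e^{-\lambda N}|\nabla F|^2$ by martingale convergence. Summing the increments, we get
\[T_\infty-T_0\geq\sum_Pw^+(P)\Delta(P)-\lambda\sum_{Q\in\mathcal G}w(Q)g(Q),\]
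where the first sum runs over all dyadic squares and is finite. If $P\in\Dy_j(Q)$, then $w(Q)\leq e^{\lambda(j+1)}w^+(P)$. By~\eqref{eqn:OneSquare} and the choice of $\lambda$,
\[\lambda\sum_{Q\in\mathcal G}w(Q)g(Q)\leq C_1\sum_{Q\in\mathcal G}\partial_Q(F)+\sum_Pw^+(P)\Delta(P).\]
The last two displays give the result.
\end{proof}

\subsection{The Poincar\'e inequality}\label{sec:Poincare}

The first part of the next proposition is a resistance bound for the planar map. It is in the spirit of~\cite{GM}, and like the bounds there it is proved by averaging over random straight lines. The second part contains the gain due to the third tree.

\begin{Prop}\label{prp:Poincare}
Let $d\geq3$, and let $G$ be $G_Z$ or $G_S$.
\begin{enumerate}
\item[(i)] There exists $c_1>0$ such that for every $\zeta>0$, with probability at least $1-C_\zeta n^{-c_1}$,
\[\max_{1\leq x\leq n}(f(x)-f(0))^2\leq n^\zeta\En_{n^2}(f),\qquad f:\Z\to\R.\]
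\item[(ii)] There exist $a\in(0,1)$ and $c_2>0$ such that with probability at least $1-Cn^{-c_2}$,
\[\Var_n(f)\leq n^{-2a}\En_{n^{1+a}}(f),\qquad f:\Z\to\R.\]
\end{enumerate}
\end{Prop}

\begin{proof}
We first consider $G_Z$. Let $a\in(0,1]$ and $\zeta\in(0,1)$, let $n$ be large and set
\[\eps:=n^{-1-a},\qquad\tau:=n\eps=n^{-a},\qquad Q_0:=[-\tau^b,\tau^b]^2,\qquad\Dy_k:=\Dy_k(Q_0).\]
By Brownian scaling, we may build the graph from the intervals $[(x-1)\eps,x\eps]$. Their images $H_x$ under $\eta$ are called \textit{cells}. By Lemma~\ref{lem:Segments} and (F3), the following hold with probability at least $1-C_\zeta n^{-ca}$, where $c$ only depends on $\gamma$:
\begin{itemize}
\item We have $\eta([-\tau,\tau])\subset Q_0$, and $\mu_h(Q)\leq2^{-b_0k}$ for every $k$ and $Q\in\Dy_k$.
\item If $H_x$ meets $Q_0$, then $|x|\leq1/\eps$, $\eps^{1/b}\leq\diam H_x\leq\eps^b$ and $(\diam H_x)^2\leq\eps^{-\zeta/b}\area H_x$.
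\end{itemize}
We work on this event. Given $f$, we set $\ft(t):=f(\lceil t/\eps\rceil)$ and
\[\En^*:=\eps^{-\zeta/b}\log(1/\eps)\,\En_{1/\eps}(f).\]

\smallskip

\textit{Step 1: oscillations.} Let $K^*:=\lfloor b\log_2n\rfloor$, so that the squares of $\Dy_{K^*}$ have side at least $2\eps^b$. Let $\osc(Q)$ be the oscillation of $f$ over the cells that meet the closed square $\overline Q$. We claim that
\begin{equation}\label{eqn:Osc}
\sum_{Q\in\Dy_k}\osc(Q)^2\leq C\En^*,\qquad0\leq k\leq K^*.
\end{equation}
Let $z\in H_x\cap\overline Q$ and $z'\in H_y\cap\overline Q$, and let $U$ be uniform in $Q$. By (F1), two cells that share a point are joined by a path of cells containing this point. Hence, the cells that meet the broken line $[z,U]\cup[U,z']$ form a connected subgraph. It follows that $|f(x)-f(y)|$ is at most the sum of $e(w)^{1/2}$ over these cells $H_w$, where
\[e(w):=\sum_{w'\sim w,\ |w'|\leq1/\eps}(f(w)-f(w'))^2.\]
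The probability that $[z,U]$ meets a cell $H$ is at most $C\diam H/(\dist(z,H)+\diam H)$. The sum of the squares of these bounds, over the cells that meet $\overline Q$, is at most
\[C\eps^{-\zeta/b}\int_{B(z,3)}\frac{\mathrm dz''}{(|z''-z|\vee\eps^{1/b})^2}\leq C\eps^{-\zeta/b}\log(1/\eps).\]
The same holds for $z'$. We average over $U$ and use the Cauchy--Schwarz inequality to get
\[\osc(Q)^2\leq C\eps^{-\zeta/b}\log(1/\eps)\sum_{w:\,H_w\cap\overline Q\neq\emptyset}e(w).\]
Each cell meets at most nine closed squares of $\Dy_k$, whence~\eqref{eqn:Osc}. Taking $a=1$ and $k=0$, and since $\zeta$ is arbitrary, we obtain (i) for $G_Z$.

\smallskip

\textit{Step 2: interpolation.} At each corner of a square of $\Dy_{K^*}$, let $F$ be the value of $f$ on a cell containing this corner. We extend $F$ to $Q_0$ by bilinear interpolation. On every square $Q\in\Dy_k$ with $k\leq K^*$, the function $F$ lies between the extreme values of $f$ over the cells that meet $\overline Q$. By~\eqref{eqn:Osc},
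\begin{equation}\label{eqn:EnergyF}
\int_{Q_0}|\nabla F|^2\leq C\En^*.
\end{equation}

Let $K:=\lfloor K^*/(20M)\rfloor$, and let $\nu$ be one of the two bands of a good square $Q\in\Dy_k$ with $k<2K$. By Definition~\ref{def:Good}, the measures $\nu^\pm$ give mass at most $C2^{-(K^*-2K)/M}\leq C2^{-18K}$ to every cell and to every square of $\Dy_{K^*}$. The two ends of a chord of $X$ belong to equal or adjacent vertices of the graph. Therefore,
\[\int\big(\ft(t)-\ft(s)\big)^2\,\mathrm d\nu\leq C2^{-18K}\En^*.\]
On the other hand, by~\eqref{eqn:Osc},
\[\int\big(F(\eta(t))-\ft(t)\big)^2\,\mathrm d\nu\leq\sum_{P\in\Dy_{K^*}}\nu^+(P)\osc(P)^2\leq C2^{-18K}\En^*,\]
and similarly with $s$ in place of $t$. We deduce that $\partial_Q(F)\leq C2^{-18K}\En^*$. There are at most $16^K$ such squares $Q$.

\smallskip

\textit{Step 3: the gain.} We now also assume that the event of Proposition~\ref{prp:GoodSquares} holds; it fails with probability at most $2^{-K}\leq Cn^{-c}$. We apply Proposition~\ref{prp:Gradient} to each $Q_*\in\Dy_K$, with its good subsquares in $\Dy_K\cup\cdots\cup\Dy_{2K-1}$, and sum over $Q_*$. With $a_1:=\lambda/2$ and projections taken in $Q_0$, we get from~\eqref{eqn:EnergyF} that
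\[\|\Pi_K\nabla F\|^2\leq C\left(e^{-\lambda K/2}+2^{-14K}\right)\En^*\leq C2^{-a_1K}\En^*.\]
Let $k:=\lfloor a_1K/2\rfloor$ and $Q\in\Dy_k$. Lemma~\ref{lem:Trace} applies in $Q_0$ to the uniform measure on $Q$, with $\alpha=1$ and $A=2^{k+1}$. It gives
\[(F_Q-F_{Q_0})^2=\big(\langle\Pi_K\nabla F,\Theta\rangle+\langle\nabla F,\Theta-\Pi_K\Theta\rangle\big)^2\leq C2^k\left(2^{-a_1K}+2^{-K}\right)\En^*\leq C2^{-k}\En^*.\]
When $\eta(t)\in Q$, we have $|\ft(t)-F_Q|\leq\osc(Q)$. Using~\eqref{eqn:Osc} once more, we obtain
\[\Var_n(f)\leq\frac1\tau\int_0^\tau\big(\ft(t)-F_{Q_0}\big)^2\,\mathrm dt\leq C2^{-k}\En^*+\frac2\tau\sum_{Q\in\Dy_k}\mu_h(Q)\osc(Q)^2\leq Cn^a2^{-b_0k}\En^*.\]
By the definitions of $K^*$, $K$ and $k$, we have $2^{-b_0k}\leq Cn^{-a_2}$, where $a_2:=b_0a_1b/(40M)$ depends neither on $a$ nor on $\zeta$. We choose $a:=a_2/4$ and then $\zeta$ small enough. For large $n$, this gives
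\[\Var_n(f)\leq n^{-5a/2}\En_{n^{1+a}}(f).\]
This proves (ii) for $G_Z$ with room to spare. Both statements for $G_S$ now follow from Lemma~\ref{lem:Coupling}.
\end{proof}

\subsection{Proof of the transience result}

\begin{proof}[Proof of Theorem~\ref{thm:Transience}]
The lower bound is Proposition~\ref{prp:Lower}. For the upper bound, we first show that for every $\zeta\in(0,1)$,
\begin{equation}\label{eqn:APriori}
q_t(0,0)\leq t^{-1+\zeta}\quad\text{with overwhelming probability.}
\end{equation}
Let $f:=q_t(0,\cdot)$. By convexity, $\En_\infty(f)=-\partial_sq_s(0,0)|_{s=2t}\leq f(0)/t$. Let $A\geq1$ and $n:=\lceil t^A\rceil$. There exists $x\in\{1,\ldots,n\}$ such that $f(x)\leq1/n$. By Proposition~\ref{prp:Poincare}(i) with $\zeta':=\zeta/(2A)$, outside an event of probability $O(t^{-c_1A})$ we have
\[f(0)\leq\frac1n+\left(\frac{n^{\zeta'}f(0)}t\right)^{1/2},\quad\text{and hence}\quad f(0)\leq\frac2n+\frac{n^{\zeta'}}t.\]
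Since $A$ is arbitrary and $c_1$ does not depend on $\zeta'$, this proves~\eqref{eqn:APriori}. With Lemma~\ref{lem:Edges}, we also get $u(t)\leq Ct^{-1+2\zeta}$.

We now apply Lemma~\ref{lem:Heat} with
\[n:=\lceil t^{1+a}\rceil,\qquad r:=n^{1+a},\qquad\lambda:=n^{-2a},\qquad z:=t^{-1+\zeta}.\]
Then $\lambda r/t\leq Ct^{-a^2}$, and $\P(\Omega^c)\leq Ct^{-c_2}$ by Proposition~\ref{prp:Poincare}(ii). Together with~\eqref{eqn:APriori}, this gives
\[u(2t)\leq Ct^{-1+3\zeta-\min(a^2,c_2)}.\]
We choose $\zeta$ small, and the upper bound in~\eqref{eqn:Main} follows from~\eqref{eqn:DiscreteTime}. Finally, $p_{2t+1}(0,0)\leq p_{2t}(0,0)$ by the spectral theorem. So $\E\sum_tp_t(0,0)<\infty$, and $G$ is almost surely transient.
\end{proof}

\section{Matings of many trees}\label{sec:ManyTrees}

In this section, the coordinates of $Z$ are independent, and we prove Theorem~\ref{thm:ManyTrees}. When $d$ is large, on most intervals one of the coordinates looks like a tent. Its chords then match the two halves of the interval almost uniformly.

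\subsection{Tents}

Fix $\beta\in(0,1/2)$ and $\theta\in(0,1/16)$. We write $[g]_I$ for the $\beta$-H\"older seminorm of $g$ on an interval $I$. It is subadditive when $I$ is cut into subintervals. Let $\Lambda(t):=\min(t,1-t)$. A path $B$ \textit{has a tent} on $J=[w,w+\ell]$ if the rescaled path $g(t):=\ell^{-1/2}(B_{w+\ell t}-B_w)$ satisfies $[g-\Lambda]_{[0,1]}\leq\theta$.

Let $n=2^K$. A \textit{domino} is an interval of the form $[j2^{k-1},(j+2)2^{k-1}]\subset[0,n]$, with $j\in\Z$ and $1\leq k\leq K$. Each interval $[x-1,x]$ lies in at most two dominoes of each length. A domino is \textit{bad} if no coordinate of $Z$ has a tent on it.

\begin{Lem}\label{lem:Tents}
Let $\kappa>0$. If $d$ and $K$ are large enough, then with probability at least $1-1/n$, every interval $[x-1,x]$ lies in at most $\kappa K$ bad dominoes.
\end{Lem}

\begin{proof}
Let $B$ be a Brownian motion. Let $J_1,\ldots,J_m$ be intervals containing $0$ whose lengths satisfy $\ell_{k-1}\leq\rho\ell_k$, where $\rho$ is a small constant and $\ell_0:=0$. Set
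\[H_k:=\ell_k^{\beta-1/2}[B]_{[-\ell_k,\ell_k]},\qquad\xi_k:=\ell_k^{\beta-1/2}\left([B]_{[-\ell_k,-\ell_{k-1}]}+[B]_{[\ell_{k-1},\ell_k]}\right),\]
and $H_0:=0$. The $\xi_k$ are independent, and $\E e^{\xi_k}\leq C_\beta$ by scaling and Fernique's theorem. We have $H_k\leq\xi_k+\rho^{1/2-\beta}H_{k-1}$, so that $\sum_kH_k\leq2\sum_k\xi_k$ when $\rho$ is small. By Markov's inequality, there exists $H=H(\beta)$ such that with probability at least $1-2^{-m}$, we have $H_{k-1}\leq H$ for at least $m/2$ indices $k\leq m$.

We choose $\rho$ so that in addition $H\rho^{1/2-\beta}+(2\rho)^{1-\beta}\leq\theta/3$. Cut $J_k$ into its intersection with $[-\ell_{k-1},\ell_{k-1}]$ and at most two outer pieces. If $H_{k-1}\leq H$, the inner piece contributes at most $\theta/3$ to the seminorm of $g-\Lambda$. The increments on the outer pieces are independent of each other and of $B|_{[-\ell_{k-1},\ell_{k-1}]}$. Each of these pieces contributes at most $\theta/3$ with probability at least
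\[p:=\P\left([B-\Lambda]_{[0,1]}\leq\theta/3\right),\]
which is positive by the support theorem in H\"older norm. By successive conditionings, the probability that $B$ has a tent on none of the $J_k$ is at most $2^{-m}+(1-p^2)^{m/2}$.

Now consider a family of at least $\kappa K$ dominoes containing $[x-1,x]$. A fixed proportion of them have lengths that are separated as above. For large $K$, the probability that they are all bad is therefore at most $e^{-c\kappa Kd}$, where $c=c(\beta,\theta)$. There are at most $8^K$ choices for $x$ and the family, and $8^Ke^{-c\kappa Kd}\leq2^{-K}$ when $d$ is large.
\end{proof}

\begin{Prop}\label{prp:ManyTrees}
Let $a<1/2$. If $d$ and $n=2^K$ are large enough, then with probability at least $1-1/n$, the graph $G_Z$ satisfies $\Var_n(f)\leq n^{-a}\En_n(f)$ for every $f:\Z\to\R$.
\end{Prop}

\begin{proof}
Choose $\alpha$ and $\beta$ with $\max(a,0)<\alpha<\beta<1/2$, and $\kappa>0$ such that $\alpha-5\kappa>a$. Let $\ft(t):=f(\lceil t\rceil)$. For a domino $J$ of length $|J|$, we denote its halves by $J^-$ and $J^+$. We let $m_J$ be the mean of $\ft$ on $J^-$ minus its mean on $J^+$, and $b_J:=|J|^\alpha m_J^2$. Finally, $\En(J)$ is the energy of $f$ over the edges between vertices $x$ such that $[x-1,x]\subset J$. We claim that if $\theta$ is small enough, then
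\begin{equation}\label{eqn:Domino}
b_J\leq C\En(J)+\kappa_J\sum_{I\subsetneq J}b_I,
\end{equation}
where the sum runs over dominoes, $\kappa_J:=3$ if $J$ is bad and $\kappa_J:=\kappa$ otherwise.

This is clear if $|J|=2$. If $|J|\geq4$ and $J^0$ is the middle half of $J$, then
\[m_J=\tfrac12m_{J^-}+m_{J^0}+\tfrac12m_{J^+},\]
which gives~\eqref{eqn:Domino} for bad dominoes.

Assume now that some coordinate has a tent on $J$, with rescaled path $g$. Let $y$ be uniform in $[2\theta,1/2-2\theta]$, and let $s$ (resp.\ $t$) be the last time before (resp.\ first time after) $1/2$ at which $g$ equals $y$. Then $|s-y|\leq\theta$ and $|1-t-y|\leq\theta$. Since $[g]_{[0,1]}\leq2$, the laws of $s$ and $t$ give mass at most $8\ell^\beta$ to any interval of length $\ell$. Let $\sigma$ be the law of $s$ minus the law of $t$, mapped back to $J$. Since $(s,t)$ is a chord,
\[\left(\int\ft\,\mathrm d\sigma\right)^2\leq8|J|^{-\beta}\En(J).\]
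The Haar expansion of $\ft$ on $J$ reads
\[\int\ft\,\mathrm d\sigma=m_J+\sum_Ic_Im_I,\qquad c_I:=\frac{\sigma(I^-)-\sigma(I^+)}2,\]
where $I$ runs over the strict dyadic subintervals of $J$ with length at least $2$. If $|I|=2^{-j}|J|$, the above properties of $s$ and $t$ give $|c_I|\leq C\min(\theta,2^{-\beta j})$. Moreover, the sum of the $|c_I|$ over these intervals is at most $1$. By the Cauchy--Schwarz inequality,
\[|J|^\alpha\Big(\sum_Ic_Im_I\Big)^2\leq C\Big(\sum_{j\geq1}2^{\alpha j}\min(\theta,2^{-\beta j})\Big)\sum_Ib_I.\]
The series tends to $0$ with $\theta$, which proves~\eqref{eqn:Domino}.

We iterate~\eqref{eqn:Domino} and sum over $J$. A strictly decreasing chain of dominoes is determined by the set of its elements, so that
\[\sum_Jb_J\leq C\sum_I\En(I)\prod_{J\supsetneq I}(1+\kappa_J).\]
On the event of Lemma~\ref{lem:Tents}, each product is at most $e^{2\kappa K}4^{\kappa K}\leq n^{5\kappa}$. We also have $\sum_I\En(I)\leq2K\En_n(f)$. By Parseval's identity for the Haar basis of $[0,n]$,
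\[\Var_n(f)\leq\frac1n\sum_J|J|m_J^2\leq n^{-\alpha}\sum_Jb_J\leq CKn^{5\kappa-\alpha}\En_n(f).\]
This is at most $n^{-a}\En_n(f)$ for large $n$.
\end{proof}

\subsection{Proof of the asymptotic result}

\begin{proof}[Proof of Theorem~\ref{thm:ManyTrees}]
Let $\delta\in(0,1)$. Choose $a\in(0,1/2)$ and $\zeta>0$ such that
\[\frac{1-2\zeta}{1-a}-\zeta\geq1+\delta.\]
Let $d$ be large enough for Proposition~\ref{prp:ManyTrees} to hold with an exponent in $(a,1/2)$. By Lemma~\ref{lem:Coupling}, both $G_Z$ and $G_S$ satisfy $\Var_n\leq n^{-a}\En_n$ with probability at least $1-C/n$, when $n$ is a power of $2$. We apply Lemma~\ref{lem:Heat} with such an $n$ of order $t^{(1-2\zeta)/(1-a)}$, and with $r:=n$, $\lambda:=n^{-a}$ and $z:=1$. We get
\[u(2t)\leq Ct^{-1-\delta}+Ct^{-\zeta}u(t),\qquad t\geq1.\]
Starting from $u\leq1$, finitely many iterations give $u(t)\leq Ct^{-1-\delta}$. We conclude by~\eqref{eqn:DiscreteTime} and Proposition~\ref{prp:Lower}.
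\end{proof}

\section{Exponents and perspectives}\label{sec:Perspectives}

Our results do not give the value of the spectral dimension for a fixed $d\geq3$, and we have not proved that $\underline d_s=\overline d_s$. The exponent $\delta$ of Theorem~\ref{thm:Transience} is not explicit, because the constant $M$ comes from a qualitative argument. For independent trees, we expect the spectral dimension to exist and to be strictly increasing in $d$. By Theorem~\ref{thm:ManyTrees}, it would be enough to prove that $\overline d_s<4$ for every $d$ in order to obtain infinitely many distinct universality classes.

\smallskip

The Gromov--Hausdorff convergence of the rescaled graphs, which is suggested by the simulations of~\cite{BC}, is not addressed here. If the random walk also has a scaling limit, Theorem~\ref{thm:Transience} suggests that it is a diffusion whose Green function has a polynomial singularity, as for Brownian motion in dimension three or more, in contrast with the logarithmic singularity on Liouville quantum gravity surfaces.

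\end{document}
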